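\documentclass[twoside,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}

\def\ot{\otimes}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fS}{{\mathfrak S}}
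\newcommand{\oz}{\overline{\zeta}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\PreTor}{\mathrm{PreTor}}
\newcommand{\RArr}{\mathrm{RArr}}
\newcommand{\coRArr}{\overline{\mathrm{RArr}}}

\numberwithin{equation}{section}

\begin{document}

\title{Pre-torsors and comonad arrows over non-regular adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Menini described pre-torsors over two regular adjunctions by
regular, and also by co-regular, comonad arrows, and proved that the two
comonads involved have equivalent comodule categories. We remove the
regularity of the adjunctions. Pre-torsors over arbitrary adjunctions are
identified with distributive laws of comonads. For locally presentable
categories they are equivalent to (so-called) saturated regular arrows, with
no condition on the adjunctions. For arbitrary categories, the description by
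co-regular arrows holds once one left adjoint is comonadic, and the comodule
categories are equivalent once both are. Converse results and counterexamples
show that none of these assumptions can be omitted. We also construct a
pre-torsor, free on either side over both base algebras, whose two corings are
not Morita-Takeuchi equivalent.
\end{abstract}
\maketitle

\section{Introduction}

A faithfully flat Hopf Galois object $\bT$ is determined by a single map
$\bT\to\bT\ot\bT\ot\bT$, called a {\em torsor} \cite{Gr}, \cite{Sch1}. Two Hopf
algebras can be recovered from this map, and their comodule categories are
equivalent \cite{Sch2}. Over non-commutative base algebras, the corresponding
notions are the {\em pre-torsors} of \cite{BB} and the {\em bimodule herds} of
\cite{BV}, and the Hopf algebras are replaced by corings.

B\"ohm and Menini \cite{BM} defined pre-torsors over any two adjunctions
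$$
(N_A:\cA\to\cT,\ R_A:\cT\to\cA)\qquad\textrm{and}\qquad
(N_B:\cB\to\cT,\ R_B:\cT\to\cB).
$$
Their substitute for faithful flatness is {\em regularity}: $\cA$ and $\cB$
have equalizers, $N_A$ and $N_B$ preserve them, and both units are regular
monomorphisms. Under this assumption, \cite[Theorem 4.12]{BM} states that
pre-torsors are equivalent to {\em regular arrows}, given by a comonad $\CC$ on
$\cA$ and an isomorphism $CR_A\cong R_AN_BR_B$, and also to {\em co-regular
arrows}, given by a comonad $\DD$ on $\cB$ and an isomorphism
$N_BD\cong N_AR_AN_B$. Here $C$ and $D$ are required to preserve equalizers. By
\cite[Corollary 5.4]{BM}, the categories $\cA^\CC$ and $\cB^\DD$ of comodules are
equivalent.

Later work compared pre-torsors with herd functors \cite{BVV}, developed the
dual theory of coherds \cite{Br}, and treated herds in braided monoidal
categories whose tensor product preserves reflexive coequalizers \cite{BS}.
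Regular arrows were studied also in cyclic homology. Kowalzig, Kr\"ahmer and
Slevin \cite[Section 2]{KKS} showed that each of them yields a distributive law
of comonads, and that every distributive law arises in this way if one may
choose $\cA$ to be the co-Kleisli category; see also \cite{BBK}. We know of no
earlier version of \cite[Theorem 4.12]{BM} for given, general adjunctions which
fail to preserve equalizers.

In this paper we show that the three conclusions of \cite{BM} depend on three
different assumptions. If the categories are locally presentable, then the
equivalence with regular arrows needs {\em no condition on the adjunctions}.
Preservation of equalizers by $C$ is replaced by a property that we call {\em
saturation}, and which reduces to it in the regular case. In particular, every
pre-torsor over module categories comes from a Galois functor. The equivalence
with co-regular arrows holds in arbitrary categories whenever $N_B$ is
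comonadic, and the comodule categories are equivalent whenever $N_A$ and $N_B$
are comonadic. The reason is that a pre-torsor is {\em the same} as a
distributive law between $N_AR_A$ and $N_BR_B$. Once this is known, the
statement about co-regular arrows follows from Beck's lifting theorem
\cite{Be}, in the spirit of the descent argument in \cite{Sch1}. The comonad
$\CC$ needs another construction: we first define comodules of the pre-torsor
itself, and obtain $\CC$ from the cofree ones.

One would like to drop presentability as well, and simply write `comonadic' for
`regular' in \cite[Theorem 4.12]{BM}. We prove that the resulting statement is
false, even for complete and cocomplete categories.

Three questions about faithfully flat pre-torsors over rings are left undecided
in \cite[Sections 1 and 4.4]{BM}: whether the corings of \cite{BB} are flat,
whether their comodule categories are equivalent, and whether $\CC$ is induced
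by a coring. A pre-torsor on the algebra of $2\times2$ matrices answers all
three in the negative. On the other hand, the corings exist and have equivalent
comodule categories if the two ring extensions are pure as bimodules, with no
flatness at all.

Section \ref{sec:preli} fixes notation and lists the results that we quote.
Pre-torsors are identified with distributive laws in Section \ref{sec:dist}.
The main result, Theorem \ref{thm:main}, is proven in Section \ref{sec:main}.
Section \ref{sec:MT} deals with comodule categories and with pre-torsors over
rings. Section \ref{sec:sharp} contains the converse results and the
categorical counterexamples.

\section{Preliminaries}\label{sec:preli}

\subsection{Notations}
Categories are locally small. Horizontal composition is written as
juxtaposition, and it binds more tightly than vertical composition $\circ$. An
object and its identity morphism share the same symbol. For a comonad
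$\CC=(C,\Delta,\varepsilon)$ on $\cA$, the category of comodules is $\cA^\CC$.
Comodule morphisms are also called {\em colinear}.

Throughout, $\fa=(\cT,(N_A,R_A),(N_B,R_B))$ is a pair of adjunctions as in the
Introduction, with units $\eta^A,\eta^B$ and counits $\epsilon^A,\epsilon^B$. We
put
\begin{align*}
G&=N_AR_A, & \delta^A&=N_A\eta^AR_A, & Q&=R_AN_B, &
w&=R_A\epsilon^BN_A:QP\to R_AN_A,\\
H&=N_BR_B, & \delta^B&=N_B\eta^BR_B, & P&=R_BN_A, &
z&=R_B\epsilon^AN_B:PQ\to R_BN_B.
\end{align*}
Thus $(G,\delta^A,\epsilon^A)$ and $(H,\delta^B,\epsilon^B)$ are comonads on
$\cT$. The comparison functors are $K_A:\cA\to\cT^G$,
$X\mapsto(N_AX,N_A\eta^AX)$, and similarly $K_B:\cB\to\cT^H$. A left adjoint is
{\em comonadic} if its comparison functor is an equivalence.

\subsection{Comonads and distributive laws}
The following facts can be found, in dual form, in \cite[Chapter 3]{TTT} and
\cite[VI.7]{ML}.

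\begin{theorem}\label{thm:beck}
Let $(N,R)$ be an adjunction with unit $\eta$ and comparison functor $K$. Call a
parallel pair {\em $N$-split} if its image under $N$ has a split equalizer.

(1) $K$ is fully faithful if and only if every $\eta X$ is a regular
monomorphism. In this case $\eta X$ is the equalizer of $\eta RNX$ and
$RN\eta X$.

(2) If $N$ reflects isomorphisms, and $N$-split pairs have equalizers preserved
by $N$, then $K$ is an equivalence. If $N$ creates equalizers of $N$-split
pairs, then $K$ is an isomorphism.

(3) Comonad morphisms $t:\CC\to\CC'$ correspond bijectively to functors
$\cA^{\CC}\to\cA^{\CC'}$ commuting with the forgetful functors, via
$t_*(X,x)=(X,tX\circ x)$.
\end{theorem}

By (1) and (2), the left adjoint in a regular adjunction is comonadic.

A {\em distributive law} is a natural morphism $\lambda:GH\to HG$ such that
\begin{align}
H\epsilon^A\circ\lambda&=\epsilon^AH, &
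\epsilon^BG\circ\lambda&=G\epsilon^B,\label{eq:dl1}\\
H\delta^A\circ\lambda&=\lambda G\circ G\lambda\circ\delta^AH, &
\delta^BG\circ\lambda&=H\lambda\circ\lambda H\circ G\delta^B.\label{eq:dl2}
\end{align}
By \cite{Be}, distributive laws are in bijection with liftings of the comonad
$G$ to a comonad $\widetilde G$ on $\cT^H$, via
\begin{equation}\label{eq:lift}
\widetilde G(Z,h)=(GZ,\lambda Z\circ Gh).
\end{equation}
We write $\cT^\lambda$ for the category of $\widetilde G$-comodules. Its objects
are triples $(Z,g,h)$, where $g$ is a $G$-coaction and $h$ is an $H$-coaction on
$Z$, and
\begin{equation}\label{eq:comp}
Hg\circ h=\lambda Z\circ Gh\circ g.
\end{equation}

From \cite[Chapters 1 and 2]{AR} we use the following.

\begin{theorem}\label{thm:lp}
(1) Locally presentable categories are complete, cocomplete, well-powered and
co-well-powered.

(2) Left and right adjoint functors between accessible categories are
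accessible.

(3) Let $W$ be an accessible endofunctor of a locally presentable category.
The category of pairs $(X,X\to WX)$ is locally presentable, and its forgetful
functor has a right adjoint. The category of pairs $(X,WX\to X)$ is locally
presentable, and its forgetful functor has a left adjoint. If $W$ underlies a
monad, then the category of its modules is locally presentable.
\end{theorem}

\subsection{Pre-torsors and comonad arrows}
We recall the definitions of \cite[Sections 3 and 4]{BM}. The pairs $\fa$ are
the objects of a category $\Adj(\cA,\cB)$. A morphism $\fa\to\fa'$ is a functor
$F:\cT'\to\cT$ with $R_AF=R'_A$ and $R_BF=R'_B$. It determines natural morphisms
$a:N_A\to FN'_A$ and $b:N_B\to FN'_B$ by $R_Aa\circ\eta^A=\eta'^A$ and
$R_Bb\circ\eta^B=\eta'^B$. We put $q=R_Ab:Q\to Q'$ and $p=R_Ba:P\to P'$. Since
$F\epsilon'^A\circ aR'_A=\epsilon^AF$, and similarly for $b$,
\begin{equation}\label{eq:wz}
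w'\circ qp=R_Aa\circ w\qquad\textrm{and}\qquad z'\circ pq=R_Bb\circ z.
\end{equation}

\begin{definition}
(1) A {\em pre-torsor} over $\fa$ is a natural morphism $\tau:Q\to QPQ$ with
\begin{equation}\label{eq:tor}
Qz\circ\tau=Q\eta^B,\qquad wQ\circ\tau=\eta^AQ,\qquad
QP\tau\circ\tau=\tau PQ\circ\tau.
\end{equation}
Morphisms in the category $\PreTor(\cA,\cB)$ of pre-torsors are those
$F:\fa\to\fa'$ for which $qpq\circ\tau=\tau'\circ q$.

(2) A {\em regular arrow} over $\fa$ consists of a comonad $\CC$ on $\cA$ and a
natural isomorphism $\xi:CR_A\to R_AH$ with
\begin{equation}\label{eq:arr}
R_A\epsilon^B\circ\xi=\varepsilon R_A,\qquad
R_A\delta^B\circ\xi=\xi H\circ C\xi\circ\Delta R_A.
\end{equation}
A morphism in the category $\RArr(\cA,\cB)$ of regular arrows consists of
$F:\fa\to\fa'$ and a comonad morphism $t:\CC\to\CC'$ with
$qR'_B\circ\xi F=\xi'\circ tR'_A$.

(3) A {\em co-regular arrow} over $\fa$ consists of a comonad $\DD$ on $\cB$ and
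a natural morphism $\zeta:DR_B\to R_BG$ whose mate
$\oz=\epsilon^BGN_B\circ N_B\zeta N_B\circ N_BD\eta^B:N_BD\to GN_B$ is invertible
and satisfies
\begin{equation}\label{eq:coarr}
\epsilon^AN_B\circ\oz=N_B\varepsilon,\qquad
\delta^AN_B\circ\oz=G\oz\circ\oz D\circ N_B\Delta.
\end{equation}
(These are the mates of the analogues of \eqref{eq:arr} for $\zeta$.) A morphism
in the category $\coRArr(\cB,\cA)$ of co-regular arrows consists of
$F:\fa\to\fa'$ and a comonad morphism $t:\DD\to\DD'$ with
$pR'_A\circ\zeta F=\zeta'\circ tR'_B$.
\end{definition}

Regularity of an arrow does not presuppose regularity of any adjunction. For
regular and co-regular arrows, respectively, put
$$
i=\xi N_A\circ C\eta^A:C\to QP,\qquad c=\xi^{-1}N_B\circ Q\eta^B:Q\to CQ,
$$
$$
j=\zeta N_B\circ D\eta^B:D\to PQ.
$$
By \cite[Theorems 4.4 and 4.5]{BM}, for all categories $\cA$ and $\cB$ there are
functors
$$
\Omega:\RArr(\cA,\cB)\to\PreTor(\cA,\cB),\qquad
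\overline\Omega:\coRArr(\cB,\cA)\to\PreTor(\cA,\cB).
$$
They send $(F,t)$ to $F$, keep $\fa$, and are given on objects by the respective
formulae
\begin{equation}\label{eq:Omega}
\tau=iQ\circ c\qquad\textrm{and}\qquad
\tau=R_A(H\oz\circ N_B\eta^BD\circ\oz^{-1})\circ\eta^AQ.
\end{equation}

\section{Pre-torsors as distributive laws}\label{sec:dist}

Nothing is assumed about $\fa$ in this section.

\subsection{The distributive law of a pre-torsor}
For an endofunctor $\Phi$ of $\cT$, the two adjunctions give a bijection from
natural morphisms $\mu:GH\to\Phi$ to natural morphisms $Q\to R_A\Phi N_B$, namely
$$
\mu^\flat=R_A\mu N_B\circ\eta^AQ\eta^B.
$$
It satisfies $(\phi\circ\mu)^\flat=R_A\phi N_B\circ\mu^\flat$.

\begin{theorem}\label{thm:dist}
The map $\lambda\mapsto\lambda^\flat$ is a bijection from distributive laws
$GH\to HG$ to pre-torsors over $\fa$.
\end{theorem}

\begin{proof}
Let $\lambda:GH\to HG$ be any natural morphism and $\tau=\lambda^\flat$. By the
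triangle identities, $(\epsilon^AH)^\flat=Q\eta^B$ and
$(G\epsilon^B)^\flat=\eta^AQ$. Hence the first two conditions in \eqref{eq:tor}
are equivalent to \eqref{eq:dl1}. Assume that they hold. By naturality,
$QP\tau\circ\tau=\mu_1^\flat$ and $\tau PQ\circ\tau=\mu_2^\flat$, where
\begin{align*}
\mu_1&=HG\lambda\circ H\delta^AH\circ\lambda H\circ G\delta^B,\\
\mu_2&=\lambda HG\circ G\delta^BG\circ G\lambda\circ\delta^AH.
\end{align*}
Using \eqref{eq:dl1} we compute
\begin{align*}
HG\epsilon^BG\circ\mu_1&=H\delta^A\circ\lambda, &
HG\epsilon^BG\circ\mu_2&=\lambda G\circ G\lambda\circ\delta^AH,\\
H\epsilon^AHG\circ\mu_1&=H\lambda\circ\lambda H\circ G\delta^B, &
H\epsilon^AHG\circ\mu_2&=\delta^BG\circ\lambda.
\end{align*}
So $\mu_1=\mu_2$ implies \eqref{eq:dl2}. Conversely, substitute the first
identity of \eqref{eq:dl2} in $\mu_1$ and the second one in $\mu_2$. Both become
$\lambda\lambda\circ G\lambda H\circ\delta^A\delta^B$.
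\end{proof}

From now on $\lambda$ is the distributive law of the pre-torsor $\tau$. Note that
\begin{equation}\label{eq:transp}
\tau=R_A(\lambda N_B\circ GN_B\eta^B)\circ\eta^AQ.
\end{equation}
In words, $\tau$ is the transpose of the $H$-coaction of $\widetilde GK_B$,
cf.\ \eqref{eq:lift}.

\subsection{Comodules of a pre-torsor}

\begin{definition}
For a pre-torsor $\tau$, the objects of the category $\cA^\tau$ are pairs
$(X,\rho:X\to QPX)$ in $\cA$ such that
\begin{equation}\label{eq:Atau}
wX\circ\rho=\eta^AX,\qquad QP\rho\circ\rho=\tau PX\circ\rho.
\end{equation}
Its morphisms are those $f:X\to X'$ for which $\rho'\circ f=QPf\circ\rho$. The
forgetful functor is denoted by $U:\cA^\tau\to\cA$. In the same way, $\cB^\tau$
is the category of pairs $(Y,\sigma:Y\to PQY)$ in $\cB$ such that
\begin{equation}\label{eq:Btau}
zY\circ\sigma=\eta^BY,\qquad PQ\sigma\circ\sigma=P\tau Y\circ\sigma.
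\end{equation}
\end{definition}

By \eqref{eq:wz}, a morphism $F$ of pre-torsors induces functors
$F_*:\cA^\tau\to\cA^{\tau'}$ and $F_*:\cB^\tau\to\cB^{\tau'}$, which replace $\rho$
by $qpX\circ\rho$ and $\sigma$ by $pqY\circ\sigma$.

\begin{proposition}\label{prop:pb}
(1) Let $\rho:X\to QPX$ have the transpose $h:N_AX\to HN_AX$. Then
$(X,\rho)\in\cA^\tau$ if and only if $(N_AX,N_A\eta^AX,h)\in\cT^\lambda$. A
morphism $f$ is colinear if and only if $N_Af$ is $H$-colinear.

(2) Let $\sigma:Y\to PQY$ have the transpose $g:N_BY\to GN_BY$. Then
$(Y,\sigma)\in\cB^\tau$ if and only if $(N_BY,g,N_B\eta^BY)\in\cT^\lambda$. A
morphism $f$ is colinear if and only if $N_Bf$ is $G$-colinear.
\end{proposition}

\begin{proof}
In both parts, the claim about morphisms follows by transposition.

(1) Put $Z=N_AX$ and $g=N_A\eta^AX$, so that $N_A\rho=Gh\circ g$. The first
condition in \eqref{eq:Atau} says that $h$ is counital; assume this. By
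\eqref{eq:transp}, the transpose of the second condition is
$$
HGh\circ Hg\circ h=\lambda HZ\circ G\delta^BZ\circ Gh\circ g.
$$
Composing it with $HG\epsilon^BZ$ gives \eqref{eq:comp}, and composing it with
$H\epsilon^AHZ$ gives $Hh\circ h=\delta^BZ\circ h$. Conversely, if $h$ is
coassociative then the right hand side equals $HGh\circ\lambda Z\circ Gh\circ g$,
and \eqref{eq:comp} turns this into the left hand side.

(2) Put $Z=N_BY$ and $h=N_B\eta^BY$, so that $N_B\sigma=Hg\circ h$. The first
condition in \eqref{eq:Btau} says that $g$ is counital; assume this. The
transpose of the second condition is
$$
G(Hg\circ h)\circ g=G(\lambda Z\circ Gh)\circ\delta^AZ\circ g.
$$
Composing it with $\epsilon^AHGZ$ gives \eqref{eq:comp}, and composing it with
$G\epsilon^BGZ$ gives $Gg\circ g=\delta^AZ\circ g$. These two identities clearly
imply the displayed one.
\end{proof}

By \eqref{eq:tor}, $(QY,\tau Y)$ belongs to $\cA^\tau$ for each $Y\in\cB$. By
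naturality of $\tau$, all morphisms of the form $Qf$ are colinear.

\begin{lemma}\label{lem:cofree}
For $Z\in\cT$, the comodule $(R_AHZ,\tau R_BZ)$ is cofree on $R_AZ$. That is,
given $(X,\rho)\in\cA^\tau$ and $f:X\to R_AZ$, there is exactly one colinear
$\widetilde f:X\to R_AHZ$ with $R_A\epsilon^BZ\circ\widetilde f=f$.
\end{lemma}

\begin{proof}
Put $\widetilde f=QR_B\epsilon^AZ\circ QPf\circ\rho$. The second condition in
\eqref{eq:Atau} says that $\rho:(X,\rho)\to(QPX,\tau PX)$ is colinear, so
$\widetilde f$ is colinear. By the first condition,
$$
R_A\epsilon^BZ\circ\widetilde f=R_A(\epsilon^AZ\circ N_Af)\circ wX\circ\rho=f.
$$
If $f'$ is any colinear morphism with $R_A\epsilon^BZ\circ f'=f$, then
\begin{align*}
f'&=QR_B\epsilon^BZ\circ QzR_BZ\circ\tau R_BZ\circ f'\\
&=QR_B\epsilon^BZ\circ QzR_BZ\circ QPf'\circ\rho
=QR_B\epsilon^AZ\circ QPf\circ\rho.
\end{align*}
Here we used \eqref{eq:tor} with a triangle identity, then colinearity, and
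finally $\epsilon^B\circ\epsilon^AH=\epsilon^A\circ G\epsilon^B$.
\end{proof}

\begin{lemma}\label{lem:create}
Let $e:X_0\to X$ be an equalizer in $\cA$ of two colinear morphisms
$(X,\rho)\to(X',\rho')$. Assume that $QP$ preserves this equalizer and that
$QPQPe$ and $R_AN_Ae$ are monic. Then $X_0$ has a unique comodule structure for
which $e$ is colinear, and $e$ is then an equalizer in $\cA^\tau$.
\end{lemma}

\begin{proof}
There is a unique $\rho_0$ with $QPe\circ\rho_0=\rho\circ e$. The conditions
\eqref{eq:Atau} for $\rho_0$ hold after composition with $R_AN_Ae$ and $QPQPe$,
respectively, so they hold. Since $QPe$ is monic, $f$ is colinear whenever
$e\circ f$ is.
\end{proof}

\section{Equivalence between saturated comonad arrows and pre-torsors}
\label{sec:main}

Non-isomorphic regular arrows can have the same pre-torsor, even over regular
adjunctions (see Theorem \ref{thm:matrix}). So an equivalence requires a rule
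for choosing one of them. We choose the comonad whose comodules are precisely
those of the pre-torsor.

\subsection{Saturated comonad arrows}

\begin{lemma}\label{lem:J}
(1) For a regular arrow with pre-torsor $\tau$, there is a functor
$J:\cA^\CC\to\cA^\tau$, $(X,x)\mapsto(X,iX\circ x)$. For $Y\in\cB$, the pair
$(QY,cY)$ is a $\CC$-comodule, which $J$ takes to $(QY,\tau Y)$.

(2) A co-regular arrow has a given pre-torsor $\tau$ if and only if $\oz$ is
$H$-colinear as a morphism $K_BD\to\widetilde GK_B$. In this case there is a
functor $J:\cB^\DD\to\cB^\tau$, $(Y,y)\mapsto(Y,jY\circ y)$. It is an isomorphism
whenever $K_B$ is fully faithful.
\end{lemma}

\begin{proof}
(1) Conditions \eqref{eq:arr} give
\begin{equation}\label{eq:c}
\varepsilon Q\circ c=Q,\qquad cR_B\circ\xi=C\xi\circ\Delta R_A.
\end{equation}
Hence $Cc\circ c=C\xi^{-1}N_B\circ cR_BN_B\circ Q\eta^B=\Delta Q\circ c$, so $c$ is
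a coaction. Also $cP\circ i=Ci\circ\Delta$. Together with $\tau=iQ\circ c$ and the
first condition in \eqref{eq:arr}, this yields
\begin{equation}\label{eq:i}
w\circ i=\eta^A\circ\varepsilon,\qquad \tau P\circ i=ii\circ\Delta.
\end{equation}
These identities turn the comodule axioms for $x$ into \eqref{eq:Atau} for
$iX\circ x$.

(2) The first claim follows by comparing \eqref{eq:Omega} with \eqref{eq:transp}.
For any morphism $y:Y\to DY$, the transpose of $jY\circ y$ is
$g=\oz Y\circ N_By$. It is an $H$-colinear morphism $K_BY\to\widetilde GK_BY$,
which is condition \eqref{eq:comp}. By \eqref{eq:coarr} and naturality,
\begin{align*}
\epsilon^AN_BY\circ g&=N_B(\varepsilon Y\circ y),\\
\delta^AN_BY\circ g&=G\oz Y\circ\oz DY\circ N_B(\Delta Y\circ y),\\
Gg\circ g&=G\oz Y\circ\oz DY\circ N_B(Dy\circ y).
\end{align*}
So $g$ is a coaction if $y$ is. By naturality of $\oz$, the morphism $N_Bf$ is
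$G$-colinear if $f$ is $\DD$-colinear. Thus $J$ is a functor by Proposition
\ref{prop:pb}~(2). Let now $K_B$ be fully faithful. Then $y\mapsto g$ is a
bijection onto the morphisms satisfying \eqref{eq:comp}. Moreover, $N_B$ is
faithful, so both implications above can be reversed.
\end{proof}

\begin{definition}
A regular or co-regular arrow is {\em saturated} if the functor $J$ in Lemma
\ref{lem:J} is an isomorphism of categories.
\end{definition}

\begin{proposition}\label{prop:rigid}
Consider regular arrows $(\CC,\xi)$ over $\fa$ and $(\CC',\xi')$ over $\fa'$, the
second of which is saturated. For every morphism $F$ between their pre-torsors,
there is exactly one $t$ such that $(F,t)$ is a morphism of regular arrows. The
same holds for co-regular arrows.
\end{proposition}

\begin{proof}
The map $\theta\mapsto\theta N'_A\circ C\eta'^A$ is a bijection from natural
morphisms $CR'_A\to R'_AH'$ to natural morphisms $C\to Q'P'$. Since
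$\eta'^A=R_Aa\circ\eta^A$, it takes the condition
$qR'_B\circ\xi F=\xi'\circ tR'_A$ to
$$
qp\circ i=i'\circ t.
$$
For a comonad morphism $t$, this identity implies $F_*J=J't_*$. The converse is
seen by evaluating both functors at $(CX,\Delta X)$ and composing the resulting
coactions with $Q'P'\varepsilon X$. Thus the condition on $t$ is
$t_*=J'^{-1}F_*J$, which has exactly one solution by Theorem
\ref{thm:beck}~(3). This argument does not invert $\xi$, so it applies equally to
$\zeta$ and $j$.
\end{proof}

The next lemma links saturation to the condition used in \cite{BM}.

\begin{lemma}\label{lem:crit}
Put $M=R_AN_A$. A regular arrow is saturated provided that, for all $X\in\cA$,
the morphisms $\eta^AX$ and $CC\eta^AX$ are monic and $C\eta^AX$ is the equalizer
of $C\eta^AMX$ and $CM\eta^AX$.
\end{lemma}

\begin{proof}
The assumptions imply that $iX$ and $iiX$ are monic. So $J$ is fully faithful and
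injective on objects. By \eqref{eq:c} and \eqref{eq:arr},
$$
QPw\circ\tau P\circ\xi N_A=iM\circ C(w\circ\xi N_A)\circ\Delta M
=iM=\xi N_AM\circ C\eta^AM.
$$
For $(X,\rho)\in\cA^\tau$, conditions \eqref{eq:Atau} give
$QPwX\circ\tau PX\circ\rho=QP\eta^AX\circ\rho$. Therefore
$\xi^{-1}N_AX\circ\rho$ equalizes $C\eta^AMX$ and $CM\eta^AX$, and
$\rho=iX\circ x$ for some $x:X\to CX$. By \eqref{eq:i}, conditions
\eqref{eq:Atau} now read
$$
\eta^AX\circ\varepsilon X\circ x=\eta^AX,\qquad
iiX\circ Cx\circ x=iiX\circ\Delta X\circ x.
$$
Cancelling the monomorphisms, we see that $x$ is a coaction.
\end{proof}

\subsection{From pre-torsors to saturated regular arrows}

\begin{theorem}\label{thm:rep}
A pre-torsor $\tau$, over arbitrary adjunctions, is the image under $\Omega$ of a
saturated regular arrow if and only if $U:\cA^\tau\to\cA$ has a right adjoint.
\end{theorem}

\begin{proof}
The condition is necessary, since $\cA^\CC\to\cA$ has a right adjoint.
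Conversely, let $V$ be right adjoint to $U$, with unit $\gamma$ and counit
$\varepsilon$. Let $\CC$ be the comonad $(UV,U\gamma V,\varepsilon)$. By Lemma
\ref{lem:create}, $U$ creates equalizers of $U$-split pairs. So the comparison
functor $\cA^\tau\to\cA^\CC$ is an isomorphism.

By Lemma \ref{lem:cofree} and uniqueness of cofree objects, there is a natural
colinear isomorphism $\xi:VR_A\to(R_AH,\tau R_B)$ with
$R_A\epsilon^B\circ\xi=\varepsilon R_A$. Both sides of the second condition in
\eqref{eq:arr} are colinear morphisms $VR_A\to(R_AHH,\tau R_BH)$, and both become
$\xi$ after composition with $R_A\epsilon^BH$. They are equal by Lemma
\ref{lem:cofree}. Thus $(\CC,\xi)$ is a regular arrow.

The morphism $iX:VX\to(QPX,\tau PX)$ is colinear, and
$w\circ i=\eta^A\circ\varepsilon$. For $(X,\rho)\in\cA^\tau$, both
$iX\circ\gamma(X,\rho)$ and $\rho$ are therefore colinear morphisms whose
composite with $wX$ is $\eta^AX$. Lemma \ref{lem:cofree}, for $Z=N_AX$, gives
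\begin{equation}\label{eq:igamma}
iX\circ\gamma(X,\rho)=\rho.
\end{equation}
Next, $cY:(QY,\tau Y)\to VQY$ is colinear and $\varepsilon QY\circ cY=QY$. Hence
$cY=\gamma(QY,\tau Y)$, and \eqref{eq:igamma} shows that $iQ\circ c=\tau$. So the
pre-torsor of $(\CC,\xi)$ is $\tau$. Finally, \eqref{eq:igamma} says that $J$ is
the inverse of the comparison functor.
\end{proof}

\begin{definition}\label{def:adm}
We call $\fa$ {\em admissible} if at least one of the following holds.
\begin{itemize}
\item[(a)] $\cA$ is locally presentable and $QP$ is accessible.
\item[(b)] $\cA^{op}$ is locally presentable and $(QP)^{op}$ is accessible.
\item[(c)] $\cA$ has equalizers, $R_AN_A$ and $QP$ preserve them, and every
$\eta^AX$ is a regular monomorphism.
\end{itemize}
\end{definition}

By Theorem \ref{thm:lp}~(2), condition (a) holds for {\em all} pairs of
adjunctions between locally presentable categories. Likewise (b) holds for all
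pairs between their opposites, which is the case relevant to the dual theory.
Condition (c) holds for pairs of regular adjunctions.

\begin{theorem}\label{thm:exist}
For every pre-torsor over an admissible pair, $U:\cA^\tau\to\cA$ has a right
adjoint $V$. In case (c), the functor $UV$ preserves equalizers.
\end{theorem}

\begin{proof}
In cases (a) and (b) we follow a method familiar from the construction of cofree
comonoids, cf.\ \cite{Po}. Let $\cW$ be the category of all pairs
$(X,\rho:X\to QPX)$. By Theorem \ref{thm:lp}, either $\cW$ or $\cW^{op}$ is
locally presentable, and the forgetful functor $\cW\to\cA$ has a right adjoint.
In particular it preserves coproducts and epimorphisms. The category $\cW$ is
complete, cocomplete and well-powered, so each of its morphisms is an epimorphism
followed by a monomorphism.

Both sides of each condition in \eqref{eq:Atau} are natural in $(X,\rho)\in\cW$.
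So the full subcategory $\cA^\tau$ is closed under coproducts and epimorphic
images. For $E\in\cW$, form the coproduct of all subobjects of $E$ which lie in
$\cA^\tau$. Factorize its canonical morphism to $E$ as an epimorphism followed by
a monomorphism $E_0\to E$. Then $E_0\in\cA^\tau$. Any morphism from an object of
$\cA^\tau$ to $E$ factorizes through a subobject lying in $\cA^\tau$, hence
uniquely through $E_0$. Thus the inclusion $\cA^\tau\to\cW$ has a right adjoint,
and so has $U$.

In case (c) we use the adjoint triangle argument of \cite{Du}. By Lemma
\ref{lem:create}, $\cA^\tau$ has equalizers and $U$ preserves them. By Theorem
\ref{thm:beck}~(1), any $X\in\cA$ is an equalizer of two morphisms between objects
of the form $R_AZ$. By Lemma \ref{lem:cofree}, the functor $\cA(U-,X)$ is then an
equalizer of two natural morphisms between representable functors, so it is
representable. Thus $V$ exists, and both $U$ and $V$ preserve equalizers.
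\end{proof}

\subsection{The category equivalence}
For a class $\fS$ of objects of $\Adj(\cA,\cB)$, a subscript $\fS$ indicates the
full subcategory of objects lying over members of $\fS$. The superscript $sat$
indicates the full subcategory of saturated arrows.

\begin{theorem}\label{thm:main}
Let $\cA$ and $\cB$ be any categories, and let $\fS$ be a class of objects of
$\Adj(\cA,\cB)$.

(1) Assume that all members of $\fS$ are admissible; for instance, that they are
arbitrary pairs of adjunctions between locally presentable categories. Then
$$
\Omega:\RArr^{sat}_\fS(\cA,\cB)\to\PreTor_\fS(\cA,\cB)
$$
is an equivalence, surjective on objects. Its inverse is right adjoint to
$\Omega$ regarded as a functor on all of $\RArr_\fS(\cA,\cB)$.

(2) Assume that $N_B$ is comonadic for all members of $\fS$. Then
$$
\overline\Omega:\coRArr_\fS(\cB,\cA)\to\PreTor_\fS(\cA,\cB)
$$
is an equivalence, surjective on objects, and every object of its domain is
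saturated.
\end{theorem}

\begin{proof}
(1) Surjectivity follows from Theorems \ref{thm:rep} and \ref{thm:exist}. By
Proposition \ref{prop:rigid}, $\Omega$ is bijective on morphisms from any regular
arrow to a saturated one. This proves both the equivalence and the adjunction.

(2) All objects are saturated by Lemma \ref{lem:J}~(2), so $\overline\Omega$ is
fully faithful by Proposition \ref{prop:rigid}. Given a pre-torsor $\tau$, Theorem
\ref{thm:dist} provides the comonad $\widetilde G$ on $\cT^H$. Transport it along
the equivalence $K_B$. This gives a comonad $\DD$ on $\cB$ and an isomorphism
$\oz:K_BD\to\widetilde GK_B$ compatible with the counits and the coproducts, that
is, satisfying \eqref{eq:coarr}. By Lemma \ref{lem:J}~(2), the pre-torsor of this
co-regular arrow is $\tau$.
\end{proof}

To recover \cite[Theorem 4.12]{BM}, let $\fS$ consist of the pairs of regular
adjunctions. Both parts of Theorem \ref{thm:main} apply. If $C$ preserves
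equalizers then the arrow is saturated, by Lemma \ref{lem:crit}. The converse
follows from Theorem \ref{thm:exist}, since a saturated arrow is determined by its
pre-torsor up to isomorphism. The functor $D$ always preserves equalizers here,
because $N_BD\cong GN_B$ does and $N_B$ reflects them.

The following corollary frees \cite[Corollary 4.13 (2)]{BM} from regularity.
Recall that a {\em Galois functor} for a comonad is a comodule functor $L$ with a
right adjoint $R$, such that the induced morphism from $LR$ to the comonad is
invertible.

\begin{corollary}
Let $\mathbb N$ be an accessible monad on a locally presentable category $\cA$,
with module category $\cA_{\mathbb N}$. Let $\cB$ be accessible and let
$L:\cB\to\cA_{\mathbb N}$ have a right adjoint $R$. Every pre-torsor over the
free-forgetful adjunction of $\mathbb N$ and $(L,R)$ arises from a comonad $\CC$
on $\cA$, a lifting $\widetilde\CC$ of $\CC$ to $\cA_{\mathbb N}$, and a
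$\widetilde\CC$-Galois structure on $L$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.3 (1)]{BM}, such data are in bijection with regular arrows over
these adjunctions. The pair is admissible by Theorem \ref{thm:lp}, so Theorem
\ref{thm:main}~(1) applies.
\end{proof}

This covers $\mathbb N=(-)\ot_\bA\bT$ and $L=(-)\ot_\bB\Sigma$, for every ring
homomorphism $\bA\to\bT$ and every $\bB$-$\bT$ bimodule $\Sigma$.

\section{Equivalence of comodule categories}\label{sec:MT}

\subsection{Comonadic adjunctions}

\begin{theorem}\label{thm:MT}
Let $\tau$ be a pre-torsor such that $N_A$ and $N_B$ are comonadic. Then the
functors
$$
\cA^\tau\longrightarrow\cT^\lambda\longleftarrow\cB^\tau
$$
given by Proposition \ref{prop:pb} are equivalences. Consequently, if a saturated
regular arrow $(\CC,\xi)$ and a co-regular arrow $(\DD,\zeta)$ both have the
pre-torsor $\tau$, then there is an equivalence $\cA^\CC\simeq\cB^\DD$ which
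commutes, up to isomorphism, with the functors to $\cT$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pb}~(1), the first functor is fully faithful since $K_A$
is. Given $(Z,g,h)\in\cT^\lambda$, choose an isomorphism $K_AX\cong(Z,g)$ and
transport $h$ along it. This yields an object of $\cA^\tau$ whose image is
isomorphic to $(Z,g,h)$. The second functor is treated in the same way. For the
last claim, recall that $(\DD,\zeta)$ is saturated by Lemma \ref{lem:J}~(2).
\end{proof}

\subsection{Examples from ring extensions}
Consider ring homomorphisms $\bA\to\bT\leftarrow\bB$, and the extension and
restriction of scalars between the categories of right modules. Natural morphisms
between tensor functors correspond to bimodule maps. So a pre-torsor is a
$\bB$-$\bA$ bimodule map $\tau:\bT\to\bT\ot_\bA\bT\ot_\bB\bT$ as in
\cite[Definition 3.1]{BB}. Passing to opposite rings and reversing the tensor
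factors gives another pre-torsor, the {\em mirror image} of $\tau$.

We call an $\bA$-coring $\bC$ a {\em right coring of $\tau$} if $\bT$ carries a
left $\bB$-linear right $\bC$-coaction $t\mapsto t_{(0)}\ot t_{(1)}$ such that
$$
\can:\bT\ot_\bB\bT\to\bT\ot_\bA\bC,\qquad t'\ot t\mapsto t't_{(0)}\ot t_{(1)}
$$
is bijective and $\tau(t)=t_{(0)}\ot\can^{-1}(1\ot t_{(1)})$. This is the same as
a regular arrow with pre-torsor $\tau$ and comonad $(-)\ot_\bA\bC$. Indeed, $c$ is
the coaction, $\xi^{-1}=(-)\ot_\bT\can$, and \eqref{eq:arr} expresses counitality
and coassociativity. A {\em left coring} $\bD$ of $\tau$ is the mirror notion. It
is the same as a co-regular arrow with pre-torsor $\tau$ and comonad
$(-)\ot_\bB\bD$. In this case $\oz^{-1}$ is induced by the canonical map
$\bT\ot_\bA\bT\to\bD\ot_\bB\bT$, and \eqref{eq:coarr} expresses the comodule
axioms.

\begin{lemma}\label{lem:coring}
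If $(-)\ot_\bB\bT$ is comonadic, then $\tau$ has a left coring. If
$\bT\ot_\bA(-)$ is comonadic, then $\tau$ has a right coring. In each case the
coring is unique up to isomorphism.
\end{lemma}

\begin{proof}
In the first case, Theorem \ref{thm:main}~(2) gives a co-regular arrow, unique up
to isomorphism. The functor $N_BD\cong GN_B$ preserves colimits and $N_B$ reflects
them, so $D$ preserves colimits. By the Eilenberg-Watts theorem, $\DD$ is induced
by a coring. For the second case, pass to the mirror image.
\end{proof}

For faithfully flat pre-torsors these are the corings of \cite[Theorem 3.4]{BB}.

Write $X^+=\mathrm{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$. We say that
$\bA\to\bT$ is {\em pure as a bimodule map} if $\bT^+\to\bA^+$ has an
$\bA$-bimodule section. This holds if $\bA\to\bT$ has a bimodule retraction, and
also for the unit of an algebra over a commutative ring $\bA$ whenever it is a
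pure monomorphism of modules. For split extensions, corings were constructed
already in \cite{BV}.

\begin{corollary}\label{cor:pure}
Assume that $\bA\to\bT$ and $\bB\to\bT$ are pure as bimodule maps. Then every
pre-torsor has a right coring $\bC$ and a left coring $\bD$. Their categories of
right comodules are equivalent, and so are their categories of left comodules.
\end{corollary}

\begin{proof}
All four extension of scalars functors are comonadic. This is due to
Mesablishvili \cite{Me}, and we recall the argument for $N_A$. The section makes
$X^+$ a natural retract of $(X\ot_\bA\bT)^+$ as a left $\bA$-module, so $N_A$
reflects isomorphisms. If $(f,g)$ is an $N_A$-split pair, then the coequalizer of
$f^+$ and $g^+$ is a retract of a split one, so it is preserved by
$\mathrm{Hom}_\bA(\bT,-)$. Since
$\mathrm{Hom}_\bA(\bT,X^+)\cong(X\ot_\bA\bT)^+$, the functor $N_A$ preserves the
equalizer of $f$ and $g$, and Theorem \ref{thm:beck}~(2) applies.

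Thus $\bC$ and $\bD$ exist by Lemma \ref{lem:coring}. By Theorem \ref{thm:MT} and
mirror symmetry, it remains to check the assumptions of Lemma \ref{lem:crit} for
$(-)\ot_\bA\bC$. For a right module $X$ and a left module $Y$, the group
$(X\ot_\bA\bT\ot_\bA Y)^+$ consists of the bimodule maps
$Y\ot_{\mathbb Z}X\to\bT^+$. So the section shows that
\begin{equation}\label{eq:inj}
X\ot_\bA Y\to X\ot_\bA\bT\ot_\bA Y\quad\textrm{is injective.}
\end{equation}
Hence $\eta^AX$, $C\eta^AX$ and $CC\eta^AX$ are injective. Suppose that
$\omega=\sum x\ot t\ot u\in X\ot_\bA\bT\ot_\bA\bC$ satisfies
$\sum x\ot t\ot1\ot u=\sum x\ot1\ot t\ot u$. Let $\overline\bT$ be the cokernel of
$\bA\to\bT$. Then $\sum x\ot\overline t\ot1\ot u=0$, and \eqref{eq:inj} for
$X\ot_\bA\overline\bT$ gives $\sum x\ot\overline t\ot u=0$. By right exactness of
the tensor product, $\omega$ lies in the image of $X\ot_\bA\bC$.
\end{proof}

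Purity in Corollary \ref{cor:pure} cannot be replaced by faithful flatness, even
on all four sides.

\begin{theorem}\label{thm:matrix}
Let $k$ be a field. There is a pre-torsor on $\bT=M_2(k)$ over
$\bA=\bB\cong k[x]/(x^2)$, with $\bT$ free of rank two on either side, whose right
coring $\bC$ and left coring $\bD$ have the following properties.

(1) $\bC$ is not flat as a left $\bA$-module.

(2) The categories of right comodules of $\bC$ and $\bD$ are not equivalent, and
neither are their categories of left comodules.

(3) The comonad $\CC$ of the saturated regular arrow is not induced by any coring.
\end{theorem}

\begin{proof}
Consider the matrix units $x=E_{12}$ and $y=E_{21}$, and let $\bA=\bB=k[x]$. Then
$x^2=y^2=0$ and $xy+yx=1$. The set $\{1,y\}$ is an $\bA$-basis of $\bT$ on either
side. Since $y,\ xy,\ yx,\ xyx=x$ is a $k$-basis, $\bT$ is the free
$\bA\ot_k\bA^{op}$-module on $y$.

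Let $\bW$ be the bimodule which is free on one generator $v$ as a right
$\bA$-module, and on which $x$ acts as zero from the left. Let
$\bC=\bA e\oplus\bW$, where $\bA e$ is a copy of the bimodule $\bA$, and put
$$
\Delta(e)=e\ot e,\quad \varepsilon(e)=1,\qquad
\Delta(v)=e\ot v+v\ot e,\quad\varepsilon(v)=0.
$$
This is a coring. Its right coactions are the maps $m\mapsto m\ot e+\partial m$,
where $\partial:X\to X\ot_\bA\bW$ is right $\bA$-linear and
$(\partial\ot\bW)\circ\partial=0$.

Define a bimodule map $\partial:\bT\to\bT\ot_\bA\bW$ by $\partial y=1\ot v$. Then
$\partial1=\partial(xy+yx)=1\ot vx$. Hence
$(\partial\ot\bW)(\partial y)=1\ot v\ot xv=0$, and we have a left $\bB$-linear
coaction. Its canonical map is
$$
\can(t\ot y+t'\ot1)=(ty+t')\ot e+t\ot v+t'\ot vx.
$$
Suppose that this vanishes. As $\bT\ot_\bA\bW\cong(\bT/\bT x)\ot_k\bW$, both $t$
and $t'$ lie in $\bT x$, and $ty+t'=0$. Multiplying the last equality by $x$ on
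the right gives $t=0$, so also $t'=0$. The domain and the codomain of $\can$ have
dimension $8$, so $\can$ is bijective. We obtain a regular arrow, and hence a
pre-torsor with right coring $\bC$. From
$\can^{-1}(1\ot e)=x\ot y+yx\ot1$ and $\can^{-1}(1\ot v)=xy\ot y$ we get
$$
\tau(y)=y\ot x\ot y+y\ot yx\ot1+1\ot xy\ot y.
$$
This formula shows that the anti-automorphism of $\bT$ fixing $x$ and $y$
identifies $\tau$ with its mirror image. So $\bD=\bB e\oplus\bW'$ is the mirror
image of $\bC$. Here $\bW'$ is free of rank one as a left module, and $x$ acts on
it as zero from the right.

(1) As a left module, $\bW$ is a sum of two copies of the non-flat module
$k=\bA/\bA x$.

(2) Call a non-zero object a {\em brick} if all of its non-zero endomorphisms are
invertible. Any equivalence preserves bricks. For $\alpha\in k$, the map
$\partial1=\alpha\ot vx$ makes $k$ a right $\bC$-comodule. These comodules are
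bricks, and those for $\alpha=0$ and $\alpha=1$ are not isomorphic.

A right $\bD$-comodule is a right $\bB$-module $X$ with a $k$-linear map
$u:X\to X\cong X\ot_\bB\bW'$ such that $u(Xx)=0$ and $u^2=0$. That is, it is a
right module over the four dimensional local algebra
$k\langle x,u\rangle/(x^2,u^2,xu)$. Every non-zero module $X$ over this algebra has
an endomorphism $X\twoheadrightarrow k\hookrightarrow X$, so the simple module is
the only brick. This proves the claim for right comodules. The claim for left
comodules is its mirror image.

(3) A coring inducing $\CC$ would be a right coring of $\tau$, hence isomorphic to
$\bC$ by Lemma \ref{lem:coring}. Then Theorem \ref{thm:MT} would contradict (2).
\end{proof}

Both adjunctions in Theorem \ref{thm:matrix} are regular, so $\CC$ is the comonad
constructed in \cite{BM}. The regular arrow given by $\bC$ has the same pre-torsor
but is not saturated. Thus saturation cannot be omitted from Theorem
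\ref{thm:main}~(1) or from Theorem \ref{thm:MT}.

\section{Necessity of the assumptions}\label{sec:sharp}

\subsection{Comonadicity}
Theorem \ref{thm:MT} extends to no larger class of adjunctions. To see this, take
any adjunction $(N_B,R_B)$, let $(N_A,R_A)$ be the identity adjunction of $\cT$,
and let $\lambda$ be the identity. By Proposition \ref{prop:pb},
$\cA^\tau\cong\cT^H$ and $\cB^\tau\cong\cB$. An equivalence between these
categories, compatible with the functors to $\cT$, exists only if $N_B$ is
comonadic. The same argument applies with the two adjunctions interchanged.

For additive categories, Theorem \ref{thm:main}~(2) also has a converse.

\begin{proposition}
For an adjunction $(N_B,R_B)$ between additive categories $\cB$ and $\cT$, the
following are equivalent.
\begin{itemize}
\item[(i)] $N_B$ is comonadic.
\item[(ii)] For every $\fa$ whose second adjunction is $(N_B,R_B)$, the
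restriction of $\overline\Omega$ to the objects over $\fa$ is fully faithful and
surjective on objects.
\end{itemize}
\end{proposition}

\begin{proof}
It remains to derive (i) from (ii). Let $(Z,h)\in\cT^H$. Take for $N_A$ the
forgetful functor of the slice category $\cT/Z$, so that $G=Z\oplus(-)$. Adjoint
functors are additive. So $\widetilde G=(Z,h)\oplus(-)$ is a lifting of $G$, and it
defines a pre-torsor $\tau$. By (ii) and Lemma \ref{lem:J}~(2), there is an
isomorphism $K_BD\cong\widetilde GK_B$. Evaluating it at $0$ gives
$K_BD0\cong(Z,h)$. Thus $K_B$ is essentially surjective.

Now let $(Z,h)=K_BY$. Every automorphism $\phi$ of $K_BY$ defines a co-regular
arrow with pre-torsor $\tau$, by $D=Y\oplus(-)$ and $\oz=\phi\oplus N_B(-)$. By
compatibility with the counit and naturality for the morphisms to $0$, the comonad
endomorphisms of $\DD$ are precisely $t=u\oplus(-)$, for $u:Y\to Y$. The pair
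$(\cT,t)$ is a morphism from the arrow of $\phi$ to the arrow of the identity
automorphism if and only if $K_Bu=\phi$. So by (ii), each automorphism of $K_BY$
has exactly one preimage under $K_B$. Apply this to $Y=Y_1\oplus Y_2$ and
$\phi=\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$, for
$f:K_BY_1\to K_BY_2$. Existence of the preimage shows that $K_B$ is full, and its
uniqueness shows that $K_B$ is faithful.
\end{proof}

\subsection{Presentability}
Admissibility in Theorem \ref{thm:main}~(1) cannot be replaced by comonadicity and
the existence of limits and colimits, whatever rule is used for choosing regular
arrows. The obstruction is a transfinite construction that does not stop, a
phenomenon known from Ad\'amek's work \cite{Ad} on colimits of algebras.

\begin{theorem}\label{thm:counter}
There are complete and cocomplete categories $\cA$, $\cB$, $\cT$, and comonadic
functors $N_A$ and $N_B$, over which there is a pre-torsor but no regular arrow.
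\end{theorem}

\begin{proof}
Let $\mathsf L$ be the linearly ordered class consisting of the ordinals, followed
by a copy of the ordinals in reverse order. Elements of the second part are called
{\em high}. Every subset of $\mathsf L$ has a supremum and an infimum, and there is
no least high element. Define a monotone map $\varphi:\mathsf L\to\mathsf L$ by
$\varphi(\ell)=\ell+1$ if $\ell$ is a successor ordinal, and $\varphi(\ell)=\ell$
otherwise.

{\em The categories.} Objects of $\cX$ are sets $V$ with a labelling
$V\to\mathsf L$, $v\mapsto|v|$. Morphisms are the maps $f$ with $|v|\le|fv|$.
Limits and colimits are those of sets, labelled by infima and suprema. Let $\cX'$
be the full subcategory in which every label is a successor ordinal or high. It is
reflective, the reflection adding $1$ to all other labels. So $\cX'$ is complete
and cocomplete, and its inclusion is monadic.

Objects of $\cY$ are objects $V$ of $\cX$ with a map of sets $s:V\to V$ such that
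$$
|sv|\ge\varphi|v|\quad\textrm{for all }v,\qquad
sv=v\quad\textrm{if $|v|$ is high}.
$$
Morphisms are the morphisms of $\cX$ commuting with $s$. The forgetful functor
$\cY\to\cX$ has a left adjoint $S$. Namely, $SV$ consists of the pairs $(v,n)$,
where $n\ge0$, and $n=0$ if $|v|$ is high. The label of $(v,n)$ is $\varphi^n|v|$.
The map $s$ raises $n$ by one, except that it fixes the elements with high label.

This forgetful functor is monadic. Indeed, for an action $\mu:SV\to V$, put
$sv=\mu(s(v,0))$. This makes $V$ an object of $\cY$. Associativity, evaluated at
$s(x,0)\in SSV$ for $x\in SV$, says that $\mu(sx)=s\mu(x)$. So $\mu(v,n)=s^nv$, and
the comparison functor is an isomorphism. In particular $\cY$ is complete.

To construct a colimit in $\cY$, let $V$ be the colimit of the underlying sets with
a self-map. An element having a preimage with high label is fixed by $s$; label it
by the largest label of its preimages. On the set $V_0$ of the remaining elements,
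consider the ordinal valued functions $\ell$ which dominate the labels of all
preimages, and satisfy $\ell(sv)\ge\varphi\ell(v)$ whenever $v,sv\in V_0$. A
sufficiently large constant limit ordinal is such a function. By monotonicity of
$\varphi$, these functions are closed under pointwise minima. Label $V_0$ by the
least of them. Then $V\in\cY$. If $f:V\to V'$ is the map induced by a cocone in
$\cY$, then $v\mapsto\min(|v|,|fv|)$ is again such a function. So $|v|\le|fv|$ on
$V_0$, and this is clear outside $V_0$. Thus $V$ is the colimit.

{\em The pre-torsor.} Put $\cT=\cX^{op}$, $\cA=\cY^{op}$ and $\cB=\cX'^{op}$. Let
$N_A$ be the forgetful functor and $N_B$ the inclusion; both are comonadic. Since
$\varphi$ takes successor ordinals to successor ordinals, $G$ restricts to a comonad
$\DD$ on $\cB$. With the identity as $\oz$, this is a co-regular arrow, and
$\overline\Omega$ gives a pre-torsor.

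{\em There is no regular arrow.} Suppose that $(\CC,\xi)$ is one, and regard $C$ as
a monad on $\cY$. For $Y\in\cY$, Lemma \ref{lem:J}~(1) and Proposition
\ref{prop:pb}~(1) provide an $H$-coaction on $N_ACY$. So the labelled set $CY$
belongs to $\cX'$. For $V\in\cX'$, the isomorphism $\xi$ gives $CSV\cong SV$.

Let $Y$ be a single point with label $0$, and let $m\in CY$ be its image under the
unit of $C$. Then $sm=m$, so $|m|\ge\varphi|m|$ and $|m|$ is not a successor
ordinal. Since $CY$ belongs to $\cX'$, the label $|m|$ is high. On the other hand,
let $V$ be a single point with any high label $\ell$. Then $SV$ is a single point
with label $\ell$, and there is a morphism $Y\to SV$. It induces a morphism
$CY\to CSV\cong SV$, so $|m|\le\ell$. Thus $|m|$ is a least high element, which is a
contradiction.
\end{proof}

Finally, the accessibility of $QP$ cannot be omitted from Definition
\ref{def:adm}~(a).

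\begin{example}
The {\em collage} of a functor $\Phi:\mathcal K\to\mathcal K'$ is obtained from the
disjoint union of $\mathcal K$ and $\mathcal K'$ by adding the morphisms
$\Phi X\to X'$ as morphisms $X\to X'$. By a graph we mean a set with a binary
relation. Let $\cA$ be the collage of the functor from graphs to pairs of sets,
$X\mapsto(X,X)$. A diagram of graphs has its usual colimit in $\cA$, and any other
colimit is computed in pairs of sets. Finite graphs and finite pairs are finitely
presentable, and every object is a filtered colimit of these. So $\cA$ is locally
presentable. Let $\cT$ be the full subcategory of loopless graphs and all pairs. It
is reflective, the reflection $N_A$ sending a graph $X$ with a loop to $(X,X)$. Thus
$G$ is the identity.

Consider the category of set-indexed families of ordinals, whose morphisms are the
maps of index sets preserving the ordinals. Consider also the category of triples
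$(Z_1,Z_2,r:Z_1\to\mathcal PZ_2)$, where $\mathcal P$ is the covariant power set
functor. Send a family $(\nu_n)$ to the triple with $Z_1=Z_2=\coprod\nu_n$ and
$r(\alpha)=\{\beta\mid\beta<\alpha\}$ in each summand. Let $\cB$ be the collage of
this functor. Define $N_B:\cB\to\cT$ by sending a family to the graph
$\coprod(\nu_n,<)$, and a triple to its underlying pair. Its right adjoint sends a
pair to $(Z_1\times\mathcal PZ_2,Z_2,\mathrm{pr}_2)$. It sends a loopless graph $X$
to the family indexed by all graph morphisms $(\nu,<)\to X$; these are injective,
so they form a set. The identity is the only distributive law, so there is exactly
one pre-torsor.

Suppose that there is a regular arrow $(\CC,\xi)$. Let $X$ be the graph consisting
of one loop. Then $CX$ is a graph, since it maps to $X$. By Lemma \ref{lem:J}~(1),
each graph $Q\nu=(\nu,<)$ is a $\CC$-comodule. It maps to $X$, so there is a colinear
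morphism $f:\nu\to CX$. For large $\nu$, the map $f$ cannot be injective. So $CX$ has
a loop, and $N_ACX=(CX,CX)$. By Proposition \ref{prop:pb}~(1), this pair has an
$H$-coaction for which $N_Af$ is colinear. This amounts to a map
$r:CX\to\mathcal PCX$ with $r(f\alpha)=\{f\beta\mid\beta<\alpha\}$. Take the least
$\alpha$ such that $f\alpha=f\beta$ for some $\beta>\alpha$. Then
$f\alpha\in r(f\beta)=r(f\alpha)$, so $f\alpha=f\alpha'$ for some $\alpha'<\alpha$.
This contradicts the choice of $\alpha$.
\end{example}

\end{document}
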